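\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\sign}{sign}

\title[Signature and concordance finiteness]{A short proof of the signature bound and of concordance finiteness for positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the signature of a positive link is at least one eighth of its first Betti number. The same count, together with a descending diagram, gives an explicit bound on the crossing number of the positive knots in a concordance class. This reproves and sharpens the two theorems of Baader, Dehornoy and Liechti.
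\end{abstract}

\maketitle

\section{Introduction}

An oriented link is called positive if it has a diagram without negative crossings. Positive knots are expected to be very rigid under concordance. In this direction, Baader, Dehornoy and Liechti~\cite{BDL} proved the following conjecture of Stoimenow.

\begin{theorem}\label{T1}
Only finitely many positive knots are topologically, locally flatly concordant to any given knot.
\end{theorem}

They deduced it from the estimate $\frac1{24}b_1\le\sigma\le b_1$ for positive links. Here $\sigma$ is the signature, normalised to be $+2$ on the positive trefoil, and $b_1$ is the least first Betti number of a possibly disconnected Seifert surface. We give simpler proofs of both results, and obtain a better constant on the way.

\begin{theorem}\label{T2}
Every positive link $L$ satisfies
\[ \frac18\, b_1(L)\le\sigma(L)\le b_1(L). \]
\end{theorem}

For positive braid closures, a linear bound was first found by Feller~\cite{F1}, who later reached the slope $\frac18$~\cite{F2}; Greene and Liechti reached $\frac14$~\cite{GrL}. For non-trivial positive links in general, Ito refined the argument of~\cite{BDL} to get $\sigma\ge\frac1{12}b_1+\frac12$~\cite{Ito}; see also~\cite[Section~10]{IS}. The proofs in~\cite{BDL} and~\cite{Ito} use the four-colour theorem, and Ito asks for an argument that avoids it. Our proof is such an argument. By the inequality $\sigma\le 2g_4$ of Kauffman and Taylor~\cite{KT}, it also shows that the topological $4$-genus $g_4$ of a positive knot is at least one eighth of its genus.

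From~\cite{BDL} we keep the idea of adding the Gordon--Litherland formulae of the two checkerboard surfaces and counting faces with non-negative Goeritz coefficient. As in~\cite{Ito}, we bound the number of oriented bigons by the number of Seifert circles, so the diagram need not be modified. The new point is that no proper colouring of the faces is needed. A partition with as few internal edges as possible, a device of Lov\'asz~\cite{Lov}, already makes the Goeritz form diagonally dominant on each part.

The proof of Theorem~\ref{T1} in~\cite{BDL} uses the minimality of canonical Seifert surfaces of positive diagrams and Stoimenow's finiteness theorem for diagrams of given genus~\cite{Sto}. It then passes to a sequence of knots with a growing twist region and studies their Seifert matrices in the limit. We keep the idea that a long twist region is detected by the signature function near~$1$, but need none of these steps. The number of twist regions is bounded by the count that proves Theorem~\ref{T2}, and their length is bounded by changing crossings to reach a knot with Conway polynomial $1+Nz^2$. Using descending diagrams to compare a positive knot with a simple one is a technique of Przytycki and Taniyama~\cite{Prz,PT}.

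Section~2 recalls the classical facts that we use. We prove Theorem~\ref{T2} in Section~3 and Theorem~\ref{T1} in Section~4.

\section{Signatures and diagrams}

For a link $L$ with Seifert matrix $A$ and for $\omega\in\Sph^1\setminus\{1\}$, the Levine--Tristram signature $\sigma_\omega(L)$ is the signature of
\[ M_\omega=(1-\omega)A+(1-\bar\omega)A^t, \]
and $\sigma=\sigma_{-1}$. We need two standard properties; see~\cite{Con,Pow}.
\begin{enumerate}
\item[(a)] If $L_-$ arises from $L_+$ by making a positive crossing negative, then $\sigma_\omega(L_-)\le\sigma_\omega(L_+)$.
\item[(b)] For a knot, $\sigma_\omega$ vanishes when $\omega$ is near $1$. If $\omega=-1$ or $\omega$ is transcendental, then $\sigma_\omega$ is an invariant of topological, locally flat knot concordance.
\end{enumerate}
We also use the Conway polynomial $\nabla(z)$, with its skein relation $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$. Let $K$ be a knot with a Seifert matrix $A$ of size $2g$, and write $\omega=u^2$. Then $M_\omega=(\bar u-u)(uA-\bar uA^t)$ and $\det(uA-\bar uA^t)=\nabla_K(u-\bar u)$, so
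\[ (-1)^g\det M_\omega=|1-\omega|^{2g}\,\nabla_K(i|1-\omega|). \]
If $M_\omega$ has signature zero, it is singular or has exactly $g$ negative eigenvalues. Hence
\begin{equation}\label{E:conway}
\sigma_\omega(K)=0\quad\Longrightarrow\quad\nabla_K(i|1-\omega|)\ge0.
\end{equation}

\subsection{Faces and the first Betti number}
Let $D\subset\Sph^2$ be a connected positive diagram of a link $L$, with $c\ge1$ crossings. It has $c+2$ faces, all of them discs. We assume that $D$ is \emph{reduced}: it has no nugatory crossing, or equivalently, the four faces at each crossing are distinct. In particular, no face is a monogon. Nugatory crossings can always be removed without losing positivity.

Call a corner of a face \emph{coherent} if one of its two edges points into the crossing and the other points out of it. Every crossing has two opposite coherent corners and two opposite incoherent ones. Let $m(F)$ and $n(F)$ be the numbers of incoherent and coherent corners of a face $F$, respectively. Along the boundary of $F$, the direction of the edges reverses exactly at the incoherent corners, so $m(F)$ is even.

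A face with $m=0$ and $n=2$ is a \emph{Seifert bigon}. Let $\beta$ be the number of these. Their boundaries are distinct Seifert circles, so $D$ has $s\ge\beta$ Seifert circles, and Seifert's algorithm gives
\begin{equation}\label{E:betti}
b_1(L)\le c-s+1\le c-\beta+1.
\end{equation}

\subsection{The formula of Gordon and Litherland}
Colour the faces black and white in checkerboard fashion. Discard two faces that occupy adjacent corners of some crossing, and let $\FF$ be the set of the other $c$ faces. We have discarded one face of each colour and at least one of the $2c$ coherent corners, so
\begin{equation}\label{E:corners}
\sum_{F\in\FF}n(F)\le 2c-1.
\end{equation}
At a crossing $v$, let $F_v,F'_v$ be the faces at the incoherent corners and $G_v,G'_v$ those at the coherent corners. Define a quadratic form on $\RR^\FF$ by
\[ Q(x)=\sum_v\Big((x_{F_v}-x_{F'_v})^2-(x_{G_v}-x_{G'_v})^2\Big), \]
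where $x$ is taken to be zero on the discarded faces. Opposite faces have the same colour, so $Q$ is the direct sum of a form $Q_w$ in the white variables and a form $Q_b$ in the black ones. As $D$ is positive, these are its two Goeritz forms, and the classical signature formula reads as follows.

\begin{theorem}[Gordon--Litherland~\cite{GL}]
Let $\mu_w$ and $\mu_b$ be the numbers of crossings of $D$ whose coherent corners are white and black, respectively. Then
\[ \sigma(L)=\sign(Q_w)+\mu_w=\sign(Q_b)+\mu_b. \]
\end{theorem}

Let $p$ be the number of positive eigenvalues of $Q$, and let $\nu=\dim\ker Q$. There are $c-p-\nu$ negative eigenvalues, and $\mu_w+\mu_b=c$. Adding the two formulae therefore gives
\begin{equation}\label{E:GL}
2\sigma(L)=\sign(Q)+c=2p+\nu.
\end{equation}

\section{Proof of Theorem~\ref{T2}}

The upper bound holds for all links, since $\sigma$ is the signature of a form on the first homology of any Seifert surface. Under split union, $\sigma$ is additive and $b_1$ is subadditive, and both vanish for the unknot. So we may assume that $L$ has a diagram $D$ as in Section~2. By~\eqref{E:betti}, it suffices to prove
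\begin{equation}\label{E:main}
c-\beta+1\le 8\sigma(L).
\end{equation}

For $k=0,1,2$, put
\[ S_k=\{F\in\FF : m(F)\ge2 \text{ and } n(F)\le k\}. \]
A face $F\in\FF$ with $n(F)\le2$ is either a Seifert bigon, in which case $3-n(F)=1$, or lies in exactly $3-n(F)$ of these sets. Thus~\eqref{E:corners} gives
\begin{equation}\label{E:count}
c+1\le\sum_{F\in\FF}\big(3-n(F)\big)\le\beta+|S_0|+|S_1|+|S_2|.
\end{equation}

We now bound $|S_k|$. Form a loopless multigraph on the faces by joining, at each crossing, both pairs of opposite faces. A face $F$ has degree $m(F)+n(F)$. Set $r=1,2,5$ for $k=0,1,2$, respectively. Partition $S_k$ into $r$ parts, possibly empty, so that as few edges as possible have both ends in the same part.

Let $F\in S_k$, write $m=m(F)$, and let $d(F)$ be the number of edges from $F$ to its own part. There are at least $d(F)$ edges from $F$ to each other part, since otherwise moving $F$ would improve the partition. Hence
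\[ r\,d(F)\le m+k<r(m-k+1). \]
In the three cases, the last inequality says $m<m+1$, $m+1<2m$ and $m+2<5m-5$, and these hold because $m\ge2$. It follows that $d(F)\le m-k\le m(F)-n(F)$.

The coefficient of $x_F^2$ in $Q$ is $m(F)-n(F)$, and each edge between faces $F$ and $G$ contributes a mixed term $\pm2x_Fx_G\ge-x_F^2-x_G^2$. So if $x$ is supported on a single part $I$, then
\[ Q(x)\ge\sum_{F\in I}\big(m(F)-n(F)-d(F)\big)x_F^2\ge0. \]
The image of $\RR^I$ in $\RR^\FF/\ker Q$ therefore has trivial intersection with a negative definite subspace of codimension $p$. This gives
\[ |I|\le p+\dim(\RR^I\cap\ker Q). \]
The subspaces $\RR^I$ of the $r$ parts form a direct sum, so summing over the parts yields $|S_k|\le rp+\nu$. Finally, \eqref{E:count} and~\eqref{E:GL} give
\[ c-\beta+1\le(1+2+5)p+3\nu\le 4(2p+\nu)=8\sigma(L). \]
This proves~\eqref{E:main} and Theorem~\ref{T2}.\qed

\section{Proof of Theorem~\ref{T1}}

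Let $D$ be a reduced positive diagram of a knot $K$, with $c\ge1$ crossings, and suppose that $\sigma_\omega(K)=0$ for some $\omega\in\Sph^1\setminus\{1\}$. We will show that
\begin{equation}\label{E:crossing}
c\le 8\sigma(K)\left(1+\frac{2}{|1-\omega|^2}\right).
\end{equation}
This implies Theorem~\ref{T1}. Indeed, by~(b), $\sigma$ is constant on a concordance class, and there is a transcendental $\omega$ near $1$ such that $\sigma_\omega$ vanishes on the whole class. The positive knots in the class then have bounded crossing number.

Consider the graph whose vertices are the crossings of $D$ and whose edges are the Seifert bigons. A crossing meets at most two Seifert bigons, at opposite corners. So each component of the graph is a row of crossings along which two oppositely directed strands twist; we call it a \emph{twist region}. A row cannot close up into a cycle, for its two strands would then be different components of $K$. Hence the graph is a union of $c-\beta$ paths, and by~\eqref{E:main} there are fewer than $8\sigma(K)$ twist regions. It remains to show that a twist region with $\ell\ge2$ crossings has $\ell\le1+2/|1-\omega|^2$.

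Draw the region horizontally. One strand runs through it from left to right and the other from right to left. As $K$ is a knot, the rest of $D$ consists of an arc $a$ joining the two right ends and an arc $b$ joining the two left ends. The oriented smoothing of any crossing of the region cuts the row and turns its other crossings into kinks. Removing the kinks leaves the closures $\bar a$ and $\bar b$ of the two arcs. In particular, $a$ and $b$ cross each other, since otherwise the smoothed crossing would be nugatory.

Let $q$ be the last crossing with $b$ along $a$, and put a base point on $a$ just before $q$. Change crossings of $D$ to make it descending from this point, so that every crossing is first met as an overcrossing. The result $U$ is a diagram of the unknot. From the base point we traverse, in this order, the end of $a$, one strand of the region, all of $b$, the other strand, and the beginning of $a$. This has two consequences.
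\begin{enumerate}
\item[(i)] In the region, one strand lies entirely above the other, so the signs of the $\ell$ crossings alternate.
\item[(ii)] The link $\bar a\cup\bar b$ is a Hopf link. Indeed, $\bar b$ lies above $\bar a$ everywhere except at $q$. Place $\bar b$ at a high level and $\bar a$ at a low one, with two vertical fingers that clasp at $q$. Horizontal planes above and below the clasp then exhibit the link as a connected sum of $\bar a$, a Hopf link and $\bar b$. Both $\bar a$ and $\bar b$ are descending, hence unknotted.
\end{enumerate}
If this Hopf link is negative, switch all crossings of $U$. Then $U$ is still an unknot diagram satisfying~(i), and in either case $\nabla_{\bar a\cup\bar b}=z$.

By~(i), the region contains $N\ge(\ell-1)/2$ negative crossings of $U$. Make them positive one at a time, and call the resulting knot $J$. At every step the smoothed link is $\bar a\cup\bar b$, so the skein relation gives
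\[ \nabla_J(z)=1+Nz^2. \]
Our diagram of $J$ has the same projection as the positive diagram $D$. We can therefore pass from $K$ to $J$, and from $J$ to the unknot, by making positive crossings negative. By~(a),
\[ 0=\sigma_\omega(K)\ge\sigma_\omega(J)\ge0. \]
Now~\eqref{E:conway}, applied to $J$, gives $1-N|1-\omega|^2\ge0$. Hence $\ell\le2N+1\le1+2/|1-\omega|^2$, which proves~\eqref{E:crossing} and Theorem~\ref{T1}.\qed

\begin{remark}
Concordance enters the proof only through $\sigma$ and $\sigma_\omega$, so Theorem~\ref{T1} also holds for algebraic concordance classes. The exponent of $|1-\omega|$ in~\eqref{E:crossing} is optimal: the positive twist knot with Conway polynomial $1+Nz^2$ has crossing number $2N+1$ and signature $2$, and its $\omega$-signature vanishes when $|1-\omega|^2<1/N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDL} S.~Baader, P.~Dehornoy and L.~Liechti, \emph{Signature and concordance of positive knots}, Bull. Lond. Math. Soc. 50 (2018), 166--173.

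\bibitem{Con} A.~Conway, \emph{The Levine--Tristram signature: a survey}, arXiv:1903.04477.

\bibitem{F1} P.~Feller, \emph{The signature of positive braids is linearly bounded by their first Betti number}, Internat. J. Math. 26 (2015), 1550081.

\bibitem{F2} P.~Feller, \emph{A sharp signature bound for positive four-braids}, Q. J. Math. 69 (2018), 271--283.

\bibitem{GL} C.~McA.~Gordon and R.~A.~Litherland, \emph{On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem{GrL} J.~E.~Greene and L.~Liechti, \emph{On the signature of a positive braid}, Ann. H. Lebesgue 7 (2024), 823--839.

\bibitem{Ito} T.~Ito, \emph{Successively almost positive links}, arXiv:2111.14361.

\bibitem{IS} T.~Ito and A.~Stoimenow, \emph{Invariants of weakly successively almost positive links}, arXiv:2208.10728.

\bibitem{KT} L.~H.~Kauffman and L.~R.~Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. 216 (1976), 351--365.

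\bibitem{Lov} L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966), 237--238.

\bibitem{Pow} M.~Powell, \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications 26 (2017), 1740008.

\bibitem{Prz} J.~H.~Przytycki, \emph{Positive knots have negative signature}, Bull. Polish Acad. Sci. Math. 37 (1989), 559--562.

\bibitem{PT} J.~H.~Przytycki and K.~Taniyama, \emph{Almost positive links have negative signature}, J. Knot Theory Ramifications 19 (2010), 187--289.

\bibitem{Sto} A.~Stoimenow, \emph{Knots of genus one or on the number of alternating knots of given genus}, Proc. Amer. Math. Soc. 129 (2001), 2141--2156.

\end{thebibliography}

\end{document}
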